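\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Deviations from rotation sets]
{Deviations from rotation sets: sharp computable bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a torus homeomorphism isotopic to the identity. Suppose that its
displacements form a set of diameter $N$ and that its rotation set contains a
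ball of radius $r$. We prove that no orbit deviates from the rotation set by
more than $C_0N(1+1/r)$, where $C_0$ is an explicit absolute constant, and that
this is optimal up to the value of $C_0$. No regularity or recurrence is
assumed. We deduce an a priori error bound for the computation of rotation
sets, the optimal modulus of continuity of the rotation set at Lipschitz maps,
and an effective form of Boyland's conjecture. A similar bound holds on closed
surfaces for all homeomorphisms that are isotopic to a pseudo-Anosov map
relative to a finite set.
\end{abstract}

\maketitle

\section{Introduction}

The rotation set of a torus homeomorphism is defined by letting time go to
infinity, whereas all that one can observe of a given map is a collection of
finite orbits. To pass from the second to the first, one has to know by how much
a finite orbit can \emph{deviate} from the motion allowed by the rotation set.

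When the rotation set has non-empty interior, which is the chaotic case
\cite{LM}, the deviations of each individual map are bounded. This was proved by
D\'avalos for rational polygons \cite{Dav}, by Addas-Zanata for
$C^{1+\varepsilon}$ diffeomorphisms \cite{AZ}, and by Le Calvez and Tal in
general \cite{LCT}. The bounds come from auxiliary objects, such as invariant
manifolds or the leaves of a transverse foliation, whose size is not known. They
therefore give no information about any particular orbit segment.

\smallskip

Capi\'nski, Gr\"oger, Passeggi and Tal \cite{CGPT} point out that finding actual
bounds is a longstanding open problem. They solve it for non-wandering maps
whose rotation set is a horizontal segment containing two integer points, and
they use the result in computer-assisted proofs. Earlier explicit bounds concern
maps homotopic to Dehn twists \cite{ATG}. The argument of \cite{CGPT} estimates
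the height of an invariant circloid, and there is no such object when the
rotation set has interior.

This article solves the problem for all rotation sets with non-empty interior.
The proof does not use the qualitative results above, nor Brouwer foliations or
forcing theory, so it is also a new proof of the theorem of Le Calvez and Tal.

\subsection{Theoretical results}

Distances, balls and Lipschitz constants in $\R^d$ refer to the supremum norm.
Let $\mathcal H$ be the set of lifts to $\R^2$ of homeomorphisms of
$\T^2=\R^2/\Z^2$ isotopic to the identity. For $f\in\mathcal H$ put
\[
D_n(f)=\{f^n(z)-z:\ z\in\R^2\},\qquad N(f)=\diam D_1(f).
\]
The \emph{rotation set} $\rho(f)$ is the set of limits of sequences $v_i/n_i$
with $v_i\in D_{n_i}(f)$ and $n_i\to\infty$. It is compact and convex
\cite{MZ1}. The quantity to be estimated is
\[
\Dev(f)=\sup\big\{\dist\big(v,\,n\rho(f)\big):\ n\ge1,\ v\in D_n(f)\big\}.
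\]

\begin{mainthm}\label{t.main}
Let $f\in\mathcal H$ and $C_0=3\cdot10^7$.
\begin{enumerate}
\item If $D_q(f)$ contains three integer vectors that are not on a line, then
\[\Dev(f)\le C_0\,q\,N(f).\]
\item If $\rho(f)$ contains a ball of radius $r>0$, then
\[\Dev(f)\le C_0\,N(f)\Big(1+\frac1r\Big).\]
\end{enumerate}
\end{mainthm}

The hypothesis of (1) asks only for three periodic points. For instance, the
non-twist maps
\[
(x,y)\mapsto\big(x+a\sin 2\pi y,\ y+b\sin 2\pi(x+a\sin 2\pi y)\big),
\qquad a,b\ge1,
\]
satisfy it with $q=1$ and the vectors $(0,0),(1,0),(0,1)$. Their deviations are
thus at most $2C_0\max\{a,b\}$.

The dependence on both $N(f)$ and $r$ is the right one.

\begin{mainthm}\label{t.sharp}
For every positive $r\in\Q\setminus\Z$ and every $N\ge4r$ there is
$f\in\mathcal H$ with $\rho(f)=[-r,r]^2$, $N(f)\le N$ and
\[\Dev(f)\ge\frac1{18}\,N\Big(1+\frac1r\Big).\]
\end{mainthm}

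\begin{remark}
We have not tried to optimize $C_0$. Unlike the constants in \cite{CGPT}, its
present value is too large for practical computations. Rotation sets with empty
interior are not treated here; see \cite{CGPT,Dav,ST} for that case.
\end{remark}

The argument applies to other surfaces and other isotopy classes. Let $S$ be a
closed oriented surface of genus $\mathfrak g\ge1$, and let $\Theta:S\to\T^d$ be
continuous. Let $f$ be an orientation preserving homeomorphism of $S$ such that
$\Theta\circ f$ is homotopic to $\Theta$. Choose a lift $\Delta:S\to\R^d$ of
$\Theta\circ f-\Theta$ and put
\[
\Delta_n=\sum_{i=0}^{n-1}\Delta\circ f^i,\qquad D_n(f)=\Delta_n(S).
\]
Define $N(f)$, $\rho(f)$ and $\Dev(f)$ from these sets as before. When $f$ is
isotopic to the identity and $\Theta$ induces an isomorphism on first homology,
$\rho(f)$ is the usual homological rotation set.

\begin{mainthm}\label{t.surf}
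There is a constant $C$, depending only on $S$ and $\Theta$, with the following
property. Suppose that $f$ is isotopic to a pseudo-Anosov map relative to a
finite invariant set $F$, and that $\chi=\chi(S\setminus F)\le-2$. Then
\[\Dev(f)\le C\big(1+\chi^2N(f)\big).\]
\end{mainthm}

Non-effective results on deviations in higher genus, for maps isotopic to the
identity, can be found in \cite{AJ,Lel,GuT}.

\subsection{Computation and continuity of the rotation set}

In the next three statements $f\in\mathcal H$, the set $\rho(f)$ contains a ball
of radius $r>0$, and
\[L=C_0N(f)(1+1/r).\]
We write $d_H$ for the Hausdorff distance.

\begin{maincor}\label{c.comp}
For every $n\ge1$ we have
$d_H\big(\rho(f),\frac1n\conv D_n(f)\big)\le L/n$.
\end{maincor}

The number of iterates needed for a prescribed precision is therefore known in
advance. The error estimates for the algorithm of Polotzek, Padberg-Gehle and
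J\"ager \cite{PPJ} depend on a bound for the deviations, and Theorem
\ref{t.main} supplies one.

Misiurewicz and Ziemian \cite{MZ2} proved that $\rho$ is continuous at $f$.
Since our bound is locally uniform in the $C^0$ topology, it yields a modulus of
continuity.

\begin{maincor}\label{c.cont}
Suppose that $f$ is $\Lambda$-Lipschitz, with $\Lambda\ge2$. If $g\in\mathcal H$
and $\varepsilon=\sup|f-g|>0$ is small enough, then
\[
d_H\big(\rho(f),\rho(g)\big)\le\frac{3L\log\Lambda}{\log(1/\varepsilon)}.
\]
The order $1/\log(1/\varepsilon)$ cannot be improved.
\end{maincor}

\subsection{Conservative maps}

Boyland conjectured that the mean rotation vector of an area preserving map lies
in the interior of its rotation set, whenever this interior is not empty. This
was deduced from bounded deviations in \cite{AZ,LCT}. It can now be made
effective.

\begin{maincor}\label{c.area}
Suppose that $f$ preserves area and is $\Lambda$-Lipschitz, with $\Lambda\ge2$.
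Put $n=\lceil(L+1)/r\rceil$. Then $\rho(f)$ contains the ball of radius
$r\Lambda^{-2n}$ centered at $\int_{[0,1]^2}(f(z)-z)\,dz$.
\end{maincor}

\section{Previous results}\label{s.prev}

We use the following three theorems.

\begin{thm}[Franks \cite{Fr}]\label{t.franks}
Let $f\in\mathcal H$, $p\in\Z^2$ and $q\ge1$. If $p/q$ is in the interior of
$\rho(f)$, then $p\in D_q(f)$.
\end{thm}

\begin{thm}[Llibre and MacKay \cite{LM}]\label{t.LM}
Suppose that a homeomorphism of $\T^2$ isotopic to the identity has three fixed
points whose rotation vectors are not on a line. Then it is isotopic to a
pseudo-Anosov map relative to these points.
\end{thm}

This is a consequence of the Nielsen--Thurston classification. Suppose that a
power of the map preserves the isotopy class of a curve in the punctured torus.
If the curve is essential in $\T^2$, the three rotation vectors are on a line.
If it bounds a disk containing at least two of the points, two of the vectors
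coincide.

The \emph{curve graph} of $S\setminus F$ has as vertices the isotopy classes of
essential non-peripheral simple closed curves. Two classes are adjacent if they
have disjoint representatives. The \emph{translation length} of an isometry $G$
of a metric space is
\[\ell(G)=\lim_{n\to\infty}\frac{d(x,G^nx)}n.\]
It does not depend on $x$. It satisfies $\ell(G^K)=K\ell(G)$, and
$\ell(G)\le d(y,Gy)$ for every $y$. Masur and Minsky \cite{MM} proved that
pseudo-Anosov classes have positive translation length. We need the following
weak form of the explicit estimate of Gadre and Tsai.

\begin{thm}[Gadre and Tsai \cite{GT}]\label{t.GT}
If $\chi=\chi(S\setminus F)\le-2$, every pseudo-Anosov class has translation
length at least $1/(200\chi^2)$ on the curve graph of $S\setminus F$.
\end{thm}

Let us also say where the tools come from. We work with a variant of the
\emph{fine curve graph} of Bowden, Hensel and Webb \cite{BHW}, whose vertices
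are actual curves rather than isotopy classes. Its relation with rotation sets
was discovered in \cite{BHMMW} and developed in \cite{HLR}. Its hyperbolicity is
known \cite{BHW}. In Section \ref{s.graph} we reprove it in order to have
explicit constants, using the surgery technique of \cite{HPW,PS,Ras} and the
argument behind the hyperbolicity criterion of \cite{MS,Bow}. The new
ingredients are in Sections \ref{s.long} and \ref{s.glue}.

\section{Proof of the theoretical results}

The plan is as follows. For a fixed power $G$ of the map, we show that every
long arc in a forward image of a base curve meets every long arc in a backward
image of a base curve. The meaning of ``long'' depends only on $N(G)$. As a
result, any two orbit segments can be replaced by a single one with almost the
same total displacement. Repeating this operation turns a finite orbit into a
rotation vector.

We start with some conventions. Fix a piecewise linear (PL) structure on $S$ and
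a finite set $F\subset S$. A \emph{curve} is a PL simple closed curve that
avoids $F$ and does not separate $S$; the second condition means that its class
in $H_1(S)$ is not zero. An \emph{arc} is a PL embedded compact interval,
possibly a point, that avoids $F$. No transversality is assumed. Note that a
finite union of curves and arcs is a finite graph. The \emph{abelian cover} is
the cover of $S$ with deck group $H_1(S;\Z)$.

Let $\cC$ be the graph whose vertices are the curves, two distinct curves being
adjacent if their intersection is empty or connected. Its distance is denoted by
$d$. We write $\mathcal N_t(\cdot)$ for closed $t$-neighborhoods in $\cC$, and
\[(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).\]

\subsection{The geometry of the graph of curves}\label{s.graph}

Let $\sigma$ be an arc and $\beta$ a curve that meets it. For a component $e$ of
$\beta\setminus\sigma$, let $\sigma_e$ be the subarc of $\sigma$ joining the
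ends of $e$. The sets $e\cup\sigma_e$ are simple closed curves. Their homology
classes add up to $[\beta]$, so at least one of them is non-separating. The
non-separating ones are called the \emph{$\sigma$-closings} of $\beta$. If
$\beta$ misses $\sigma$, its only $\sigma$-closing is $\beta$ itself.

For curves $\alpha,\beta$, let $\cL(\alpha,\beta)$ consist of $\alpha$, of
$\beta$, and of all curves $\alpha'\cup\beta'$, where $\alpha'\subset\alpha$ and
$\beta'\subset\beta$ are arcs that meet exactly at their two endpoints. Such a
curve is an $\alpha'$-closing of $\beta$. Conversely, for every arc
$\sigma\subset\alpha$, the $\sigma$-closings of $\beta$ belong to
$\cL(\alpha,\beta)$.

\begin{lemma}\label{l.conn}
The set $\cL(\alpha,\beta)$ spans a connected subgraph of $\cC$. If
$\alpha\cap\beta$ has $k\ge1$ components, then $d(\alpha,\beta)\le k$.
\end{lemma}

\begin{proof}
We may assume that $\alpha\neq\beta$ and that they meet. Let $c=e\cup\sigma_e$
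be a $\sigma$-closing of $\beta$, with $\sigma\subset\alpha$. Subdivide $\alpha$
so that the ends of $\sigma$ are vertices and each open edge is either contained
in $\beta$ or disjoint from it. Enlarge $\sigma$ one edge at a time, until just
one open edge of $\alpha$ is missing.

Consider one step, from $\sigma$ to $\sigma'$. The curve $c$ is also a
$\sigma'$-closing, unless the added open edge is disjoint from $\beta$ and the
added vertex lies in $e$. In that case $e$ splits into two components $e_1,e_2$
of $\beta\setminus\sigma'$. The classes of the closed curves
$c_i=e_i\cup\sigma'_{e_i}$ add up to $[c]$, so one of them is a
$\sigma'$-closing. It is adjacent to $c$, because
$c\cap c_i=\overline{e_i}\cup(\sigma_e\cap\sigma'_{e_i})$ is connected. After
the last step the closing either equals $\alpha$ or has connected intersection
with it. Thus $c$ is joined to $\alpha$ inside $\cL(\alpha,\beta)$.

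This applies to $c=\beta$ if we take for $\sigma$ a component of
$\alpha\cap\beta$. The closing can then change only when $\sigma$ reaches a new
component, which gives $d(\alpha,\beta)\le(k-1)+1$.
\end{proof}

\begin{lemma}\label{l.slim}
For all curves $\alpha,\beta,\eta$ we have
\[
\cL(\alpha,\beta)\subset\mathcal N_2\big(\cL(\alpha,\eta)\cup\cL(\eta,\beta)\big).
\]
\end{lemma}

\begin{proof}
Let $c=\alpha'\cup\beta'\in\cL(\alpha,\beta)$. If $\eta$ meets $\alpha'$ in at
most one point, a $\beta'$-closing of $\eta$ meets $c$ in at most two
components, and Lemma \ref{l.conn} applies. The same holds with $\alpha'$ and
$\beta'$ exchanged. So assume that $\eta$ meets each of the two arcs in more
than one point.

In the abelian cover $\eta$ lifts to a line, which meets infinitely many lifts
of $\alpha'$. Take a minimal subarc $I$ of this line that meets two distinct
lifts of $\alpha'$ or two distinct lifts of $\beta'$. By symmetry, suppose the
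former. The ends of $I$ then lie on distinct lifts of $\alpha'$, and its
interior meets no lift of $\alpha'$. The interior therefore projects to a
component $e$ of $\eta\setminus\alpha'$, with distinct ends, such that
$c'=e\cup\alpha'_e$ is non-separating. We have $c'\in\cL(\alpha,\eta)$. If $e$
misses $\beta'$, then $c\cap c'=\alpha'_e$ and we are done.

Otherwise, by minimality, $I$ meets exactly one lift of $\beta'$. Hence the
graph $X=\beta'\cup\overline e$ lifts homeomorphically to the abelian cover, and
the restriction $H^1(S;\Q)\to H^1(X;\Q)$ vanishes. By duality
$H_1(S\setminus X;\Q)\to H_1(S;\Q)$ is onto, so some curve $\zeta$ is disjoint
from $X$. Let $c''$ be an $\alpha'$-closing of $\zeta$. It meets $c\cup c'$ only
inside $\alpha'$, and each of $c,c',c''$ meets $\alpha'$ in a subarc or not at
all. Thus $d(c,c'')\le1$ and $d(c'',c')\le1$.
\end{proof}

\begin{lemma}\label{l.hyp}
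\begin{enumerate}
\item $\cL(\alpha,\beta)$ lies in the $19$-neighborhood of every geodesic from
$\alpha$ to $\beta$.
\item With $\delta=64$, all curves $x,y,z,w$ satisfy
\[(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(\alpha,\beta)\le1$, then $\alpha\cup\beta$ contains at most one simple
closed curve other than $\alpha$ and $\beta$, and that curve meets $\alpha$ in
an arc. By bisection and Lemma \ref{l.slim}, it follows that
\begin{equation}\label{e.log}
\cL(\alpha,\beta)\subset\mathcal N_{2k+1}(\Gamma)
\end{equation}
for every path $\Gamma$ of length at most $2^k$ from $\alpha$ to $\beta$.

Fix $n$. Let $t$ be the largest distance from a curve $c\in\cL(\alpha,\beta)$ to
a geodesic $[\alpha,\beta]$, over all geodesics of length at most $n$. It is
finite by \eqref{e.log}. Take a configuration that attains it, and let
$p\in[\alpha,\beta]$ satisfy $d(c,p)=t$. Let $\alpha_1,\beta_1$ be the vertices
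of $[\alpha,\beta]$ at distance $2t+5$ from $p$ on either side, or the endpoints
if these are closer. By Lemma \ref{l.slim}, $c$ is within distance $4$ of
\[\cL(\alpha,\alpha_1)\cup\cL(\alpha_1,\beta_1)\cup\cL(\beta_1,\beta).\]
If $\alpha_1=\alpha$, the first set is contained in the second. If
$\alpha_1\ne\alpha$, then $c$ is not within $4$ of the first set, since
otherwise $d(p,[\alpha,\alpha_1])\le2t+4$. The third set is treated in the same
way. So $c$ is within $4$ of the second set, and \eqref{e.log} gives
$t\le5+2\lceil\log_2(4t+10)\rceil$. This forces $t\le19$ and proves (1).

The connected set $\cL(x,y)$ is covered by $\mathcal N_2(\cL(w,x))$, which
contains $x$, and $\mathcal N_2(\cL(w,y))$, which contains $y$. By (1), some
$c\in\cL(x,y)$ is therefore within $21$ of $[w,x]$ and within $22$ of $[w,y]$.
The triangle inequality gives $(x|y)_w\ge d(w,c)-43$. Moreover $c$ is within
$21$ of $[x,z]\cup[z,y]$, so $d(w,c)\ge\min\{(x|z)_w,(z|y)_w\}-21$. This proves
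(2).
\end{proof}

For an automorphism $G$ of $\cC$ and a curve $\gamma$, define
\[\pi_\gamma(y)=\tfrac12\big(d(y,\gamma)-d(y,G\gamma)\big).\]
This function is $1$-Lipschitz, and
$|\pi_\gamma-\pi_{\gamma'}|\le d(\gamma,\gamma')$. It is non-decreasing along
geodesics that start at $\gamma$, and non-increasing along geodesics that start
at $G\gamma$. The next lemma is a standard fact about hyperbolic spaces. What
matters for us is that its constant does not depend on $d(x_0,Gx_0)$.

\begin{lemma}\label{l.axis}
Suppose that $\ell(G)>385$. For every curve $x_0$ and all $n\ge1$, $m\ge0$,
\[\pi_{x_0}(G^nx_0)-\pi_{x_0}(G^{-m}x_0)\ge\ell(G)-385.\]
\end{lemma}

\begin{proof}
Put $x_j=G^jx_0$, $D=d(x_0,x_1)$, $P=(x_{-1}|x_1)_{x_0}$ and
$t=\lfloor\min\{P,D/2\}\rfloor$. On a geodesic $[x_0,x_1]$ take $p$ at distance
$t$ from $x_0$, and $p'$ at distance $t$ from $x_1$. The products
$(p'|x_0)_{x_1}$, $(x_0|x_2)_{x_1}$ and $(x_2|Gp)_{x_1}$ are all at least $t$.
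By Lemma \ref{l.hyp}(2), $(p'|Gp)_{x_1}\ge t-2\delta$, that is,
$d(p',Gp)\le4\delta$. Hence
\[\ell(G)\le d(p,Gp)\le\max\{D-2P,0\}+1+4\delta,\]
and so $D-2P\ge\ell(G)-257>2\delta$.

We claim that $(x_{-m}|x_1)_{x_0}\le P+\delta$ for all $m\ge0$. This is clear
for $m=0$. If it holds for $m$, then
\[
(x_{-m-1}|x_{-1})_{x_0}=D-(x_{-m-1}|x_0)_{x_{-1}}\ge D-P-\delta>P+\delta .
\]
Since
$P\ge\min\{(x_{-1}|x_{-m-1})_{x_0},(x_{-m-1}|x_1)_{x_0}\}-\delta$,
it holds for $m+1$.

The claim says that $\pi_{x_0}(x_{-m})\le P+\delta-D/2$. Symmetrically,
$\pi_{x_0}(x_n)\ge D/2-P-\delta$. The difference is at least
$D-2P-2\delta\ge\ell(G)-385$.
\end{proof}

\subsection{Long arcs must cross}\label{s.long}

Put $\nu=12\mathfrak g-6$, so that $\nu=6$ on the torus. The following lemma is
the place where displacements enter. It says that two curves, however far apart
in $\cC$, become neighbors when they are closed along a sufficiently long arc.

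\begin{lemma}\label{l.strip}
Let $\theta,\theta':S\to\R/\Z$ be homotopic maps such that
$\gamma=\theta^{-1}(0)$ and $\gamma'=\theta'^{-1}(0)$ are curves. Suppose that a
real lift of $\theta'-\theta$ has oscillation at most $A$. Let $\sigma$ be an
arc along which a real lift of $\theta$ has oscillation at least $\nu(A+2)+1$.
Then $\gamma$ and $\gamma'$ have $\sigma$-closings at distance at most $1$.
\end{lemma}

\begin{proof}
Fix real lifts $\tilde\theta,\tilde\theta'$ on the universal cover of $S$; they
descend to the abelian cover. Fix a lift $\tilde\sigma$ of $\sigma$ to the
universal cover, and put $k=\lfloor A\rfloor+2$. The interval
$\tilde\theta(\tilde\sigma)$ contains $\nu+1$ integers
$j_0,j_0+k,\dots,j_0+\nu k$.

\emph{Step 1: two parallel arcs of $\gamma$ at distant levels.} Let $j$ be one
of these integers. In the abelian cover, the image of $\tilde\sigma$ meets a
lift of $\gamma$ on which $\tilde\theta=j$. This lift is a properly embedded
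line. Follow it from its last point on the image of $\tilde\sigma$ until it
reaches another lift of $\sigma$. We obtain an oriented component $e_j$ of
$\gamma\setminus\sigma$ such that $e_j\cup\sigma_{e_j}$ is non-separating. In
the universal cover, let $\tilde e_j$ be the lift of $e_j$ that starts on
$\tilde\sigma$. Then $\tilde\theta=j$ on $\tilde e_j$, and $\tilde e_j$ ends on
$p_j\tilde\sigma$ for some deck transformation $p_j\ne1$.

Collapse $\sigma$ to a point, and do the same with each of its lifts. This does
not change the topological type of the surface. The $e_j$ become
non-contractible simple loops with a common base point, any two of which are
equal as sets or disjoint away from that point. Such a family contains at most
$6\mathfrak g-3$ homotopy classes up to orientation, this being the number of
edges of a triangulation with one vertex. So the $p_j$ take at most $\nu$
values, and there are $j<j'$ with $p_j=p_{j'}=p$.

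Let $o$ be the point to which $\tilde\sigma$ is collapsed. The arcs $\tilde e_j$
and $\tilde e_{j'}$ both join $o$ to $po$. They are disjoint, since
$\tilde\theta$ takes different values on them. Hence they bound an open disk
$\Omega$.

\emph{Step 2: $\Omega$ meets no lift of the base point or of $e_j$.} Suppose
that $uo\in\Omega$ for a deck transformation $u$. The points $up^io$, $i\in\Z$,
are distinct and tend to infinity in both directions. Consecutive ones are
joined by lifts of $e_j$, and such a lift cannot cross $\tilde e_j$ or
$\tilde e_{j'}$. So the sequence visits $\{o,po\}$ for some $i>0$ and for some
$i<0$. But if it contains one of these two points, it contains both as
consecutive terms. This is a contradiction.

A lift of $e_j$ meeting $\Omega$ would lie in $\Omega$, so its ends would be $o$
and $po$. Since $p^2\ne1$, the only such lift is $\tilde e_j$, which does not
meet $\Omega$.

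\emph{Step 3: an arc of $\gamma'$ crosses $\Omega$.} As $j'-j>A+1$, there is an
integer $i$ with $\tilde\theta'<i$ on $\tilde e_j$ and $\tilde\theta'>i$ on
$\tilde e_{j'}$. The set $\Omega\cap\{\tilde\theta'=i\}$ therefore meets every
path in $\Omega$ from $\tilde e_j$ to $\tilde e_{j'}$. By Step 2, it is a finite
union of lifts of components of $\gamma'\setminus\sigma$, with ends in
$\{o,po\}$. Loops at $o$ together with loops at $po$ cannot separate
$\tilde e_j$ from $\tilde e_{j'}$. So one of these lifts joins $o$ to $po$.

Let $e'$ be its projection. Then $e'\cup\sigma_{e'}$ is homotopic to
$e_j\cup\sigma_{e_j}$, hence is a $\sigma$-closing of $\gamma'$. By Step 2, $e'$
is disjoint from $e_j$. The two closings meet in $\sigma_{e'}\cap\sigma_{e_j}$,
which is empty or connected.
\end{proof}

For the rest of this subsection and the next one, fix
$\Theta=(\theta_1,\dots,\theta_d)$, a curve $x_0$ and numbers $b,B\ge0$. The
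curves at distance at most $b$ from $x_0$ are called \emph{base curves}. We
assume the following.
\begin{enumerate}
\item[(I)] Each set $\theta_i^{-1}(0)$ is a base curve.
\item[(II)] Any two points of $S\setminus F$ are the ends of a subarc of a base
curve, along which a lift of $\Theta$ has image of diameter at most $B$.
\end{enumerate}
Given a homeomorphism $G$ with $G(F)=F$ and $\Theta\circ G$ homotopic to
$\Theta$, put
\[W=\nu\,(N(G)+2)+1.\]
An arc is \emph{long} if a real lift of some $\theta_i$ has oscillation at least
$W$ along it.

\begin{prop}\label{p.cross}
Suppose that $G$ is PL and that its translation length on $\cC$ exceeds
$463+6b$. Let $\alpha,\alpha'$ be base curves and let $n,m\ge1$. Then every long
arc $\sigma\subset G^n(\alpha)$ meets every long arc
$\tau\subset G^{-m}(\alpha')$.
\end{prop}

\begin{proof}
We first show that if two curves $y,y'$ contain the same long arc $\sigma$, then
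\begin{equation}\label{e.same}
|\pi_{x_0}(y)-\pi_{x_0}(y')|\le39+2b .
\end{equation}
Let $\theta_i$ have oscillation at least $W$ along $\sigma$, and put
$\gamma=\theta_i^{-1}(0)$. Apply Lemma \ref{l.strip} to $\theta_i$ and
$\theta_i\circ G^{-1}$, with $A=N(G)$. It gives $\sigma$-closings $c$ of
$\gamma$ and $c'$ of $G\gamma$ with $d(c,c')\le1$. Since $\sigma$ lies in both
$y$ and $y'$, we have $c\in\cL(\gamma,y)$ and $c'\in\cL(G\gamma,y')$. By Lemma
\ref{l.hyp}(1) and the monotonicity of $\pi_\gamma$,
\[
\pi_\gamma(y')-19\le\pi_\gamma(c')\le\pi_\gamma(c)+1\le\pi_\gamma(y)+20 .
\]
The roles of $y$ and $y'$ can be exchanged, and $|\pi_\gamma-\pi_{x_0}|\le b$.
This proves \eqref{e.same}.

Now suppose that $\sigma$ and $\tau$ are disjoint. They can be joined into a
single arc, and this arc extends to a curve $\beta$. Applying \eqref{e.same} to
$G^n\alpha$ and $\beta$, and then to $\beta$ and $G^{-m}\alpha'$, we get
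\[\pi_{x_0}(G^n\alpha)-\pi_{x_0}(G^{-m}\alpha')\le78+4b.\]
By Lemma \ref{l.axis} the left side is at least $\ell(G)-385-2b$. Thus
$\ell(G)\le463+6b$, a contradiction.
\end{proof}

\subsection{Concatenation of displacements}\label{s.glue}

From now on the homeomorphism need not be PL.

\begin{prop}\label{p.glue}
Assume \textup{(I)}, \textup{(II)} and $\chi=\chi(S\setminus F)\le-2$. Let $G$
be a homeomorphism with $G(F)=F$ and $\Theta\circ G$ homotopic to $\Theta$.
Suppose that $G$ is isotopic relative to $F$ to the $K$-th power of a
pseudo-Anosov map, where
\[K>400\,\chi^2\,(463+6b).\]
Put $E=2W+2B$. Then, for all $n,m\ge1$, every point of $D_n(G)+D_m(G)$ is within
distance $E$ of $D_{n+m}(G)$. Moreover, $\Dev(G)\le E$.
\end{prop}

\begin{proof}
The map $G$ is a uniform limit of PL homeomorphisms that agree with it on $F$
and are isotopic to it relative to $F$. For fixed $n$ and $m$, the first
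assertion passes to such limits. So we may assume that $G$ is PL.

Adjacent vertices of $\cC$ have geometric intersection number at most one in
$S\setminus F$. As $\chi\le-2$, they are at distance at most $2$ in the curve
graph of $S\setminus F$. By Theorem \ref{t.GT}, the translation length of $G$ on
$\cC$ is at least $K/(400\chi^2)$. Hence Proposition \ref{p.cross} applies.

Let $\Delta_n$ denote the displacement functions of $G$. By density it is
enough, given $z,z'\in S\setminus F$, to find $w\in S$ with
\begin{equation}\label{e.glue}
|\Delta_{n+m}(w)-\Delta_n(z)-\Delta_m(z')|\le E .
\end{equation}
Recall that $\Delta_{n+m}=\Delta_n+\Delta_m\circ G^n$.

If $|\Delta_n-\Delta_n(z)|\le W+B$ on all of $S$, take $w=G^{-n}(z')$.
Otherwise, use (II) to join $z$ to a point where this inequality fails, by a
subarc $s$ of a base curve. Let $\tilde\Theta$ be a lift of $\Theta$ along $s$.
Then $\tilde\Theta+\Delta_n$ is a lift of $\Theta\circ G^n$ along $s$, and it
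moves more than $W$ away from its value at $z$. Cut $s$ at the first point where
it has moved exactly $W$. Now $\sigma=G^n(s)$ is long, and
\[|\Delta_n-\Delta_n(z)|\le W+B\quad\text{on }G^{-n}(\sigma).\]

Repeat this argument with $G^{-m}$, whose displacement is
$-\Delta_m\circ G^{-m}$, starting at the point $G^m(z')$. If
$|\Delta_m-\Delta_m(z')|\le W+B$ on all of $S$, take $w=z$. Otherwise we find a
long arc $\tau$, contained in the image of a base curve under $G^{-m}$, such
that
\[|\Delta_m-\Delta_m(z')|\le W+B\quad\text{on }\tau.\]
By Proposition \ref{p.cross} there is $w$ with $G^n(w)\in\sigma\cap\tau$. It
satisfies \eqref{e.glue}, and the first assertion follows.

Finally, return to the original $G$ and let $v\in D_n(G)$. By induction on $k$
there is $v_k\in D_{kn}(G)$ with $|kv-v_k|\le(k-1)E$. Any limit point $u$ of
$v_k/(kn)$ belongs to $\rho(G)$ and satisfies $|v-nu|\le E$.
\end{proof}

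It remains to go back from a power of the map to the map itself. Cutting orbits
into blocks of length $j$ shows that
\begin{equation}\label{e.conv}
\rho(f^j)=j\rho(f)\subset\conv D_j(f).
\end{equation}
So every point of $D_j(f)$ is within $\diam D_j(f)$ of every point of
$j\rho(f)$. Writing $n=Mn'+j$ with $0\le j<M$, we obtain
\begin{equation}\label{e.power}
\Dev(f)\le\Dev(f^M)+A_M,\qquad
A_M:=\max_{1\le j\le M}\diam D_j(f)\le M\,N(f).
\end{equation}

\subsection{Rotation sets with non-empty interior}

\begin{proof}[Proof of Theorem \ref{t.main}]
Under the hypothesis of (1), the map induced by $f^q$ on $\T^2$ has three fixed
points whose rotation vectors are not on a line. Let $F$ be the set of these
points, so that $\chi=-3$. By Theorem \ref{t.LM}, this map is isotopic to a
pseudo-Anosov map relative to $F$.

Let $\Theta$ be a translation of $\T^2$ chosen so that the circles
$\theta_1^{-1}(0)$ and $\theta_2^{-1}(0)$ avoid $F$, and let
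$x_0=\theta_1^{-1}(0)$. Then (I) holds with $b=1$. Condition (II) holds with
$B=1$. Indeed, two points of $x_0$ are joined inside $x_0$. Any other two points
of $\T^2\setminus F$ are joined by an arc whose lift has diameter at most $1$
and which meets $x_0$ at most at one endpoint. This arc extends to a curve that
meets $x_0$ exactly once.

Take $K=2\cdot10^6>400\cdot9\cdot469$, $M=Kq$ and $G=f^M$. As $\nu=6$,
Proposition \ref{p.glue} gives $\Dev(G)\le12N(G)+28$. By \eqref{e.power},
\[\Dev(f)\le13A_M+28\le2.6\cdot10^7\,qN(f)+28 .\]
Since $D_q(f)$ contains two distinct integer vectors, $qN(f)\ge1$. This proves
(1).

For (2), let $q=\lfloor1/r\rfloor+1$. The interior of $q\rho(f)$ contains an
open square of side $2qr>2$, and therefore the four vertices of a unit lattice
square. By Theorem \ref{t.franks} they belong to $D_q(f)$. Now apply (1), noting
that $q\le1+1/r$.
\end{proof}

\subsection{General surfaces}

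\begin{proof}[Proof of Theorem \ref{t.surf}]
In this proof, ``bounded'' and $C$ refer to constants that depend only on $S$
and $\Theta$. Let $V\subset H^1(S;\Q)$ be the span of the classes of the
coordinates of $\Theta$. It is fixed pointwise by $f$. If $V=0$, then $\Theta$
lifts to $\R^d$ and the statement is clear.

Otherwise choose a basis of $V$ consisting of primitive integer classes. Each of
them is dual to a non-separating simple closed curve. Represent it by a PL map
$\theta_i:S\to\R/\Z$ whose level sets near $0$ are parallel copies of that
curve, and put $\Theta'=(\theta_i)_i$. On the universal cover we have
$\tilde\Theta=J\tilde\Theta'+u$, where $J$ is an injective linear map and $u$
descends to a continuous function on $S$. Using primes for the objects attached
to $\Theta'$, we get
\[\Delta_n=J\Delta_n'+u\circ f^n-u+nv_0\]
for a constant vector $v_0$. Hence
\[\Dev(f)\le C\big(1+\Dev'(f)\big),\qquad A'_M\le C\big(1+M\,N(f)\big).\]

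We check (I) and (II) for $\Theta'$, with constants independent of $F$. Adding
small constants to the $\theta_i$, which does not change $\Delta'$, we make
their zero sets avoid $F$. Fix a triangulation of $S$, and call \emph{piece} a
straight segment in one of its triangles. Any two points of $S$ are joined by an
embedded path with boundedly many pieces. Such paths have finitely many
combinatorial types, so they extend to non-separating simple closed curves with
boundedly many pieces. If the two points are not in $F$, a small perturbation
keeps them on the curve, keeps the number of pieces bounded, and makes the curve
avoid $F$.

Let $k$ bound the number of pieces of all these curves and of the
$\theta_i^{-1}(0)$, and let $x_0=\theta_1^{-1}(0)$. Two such curves meet in at
most $k^2$ components. By Lemma \ref{l.conn}, (I) and (II) hold with $b=k^2$ and
a bounded $B$. Now apply Proposition \ref{p.glue} and \eqref{e.power} to
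$\Theta'$ and $G=f^M$, where $M=400\chi^2(464+6b)$. We get
$\Dev'(f)\le C(1+A'_M)$, and the theorem follows.
\end{proof}

\section{Optimality of the bound}

Let $\psi(x)=\dist(x,\Z)$. We regard a $1$-periodic time-dependent vector field
on $\T^2$ as a map $\T^2\times\R/\Z\to\R^2$.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
For each of the four vectors $v=(\pm r,\pm r)$ take a line $t\mapsto(z_v+tv,t)$
in $\T^2\times\R/\Z$. These lines are closed because $r$ is rational. Choose
them pairwise disjoint, with $z_{(r,r)}=0$. A partition of unity gives a smooth
vector field with values in $[-r,r]^2$ that equals $v$ on the corresponding
line. Its time-one map $f_0\in\mathcal H$ satisfies
\[
D_1(f_0)\subset[-r,r]^2=\rho(f_0),\qquad f_0^n(0)=(nr,nr).
\]

Put $\mu=\min\{r,1/2\}$, $a=(N-2r)/(2\mu)$ and $h(x,y)=(x,y+a\psi(x))$. The map
$f=h\circ f_0\circ h^{-1}$ has the same rotation set as $f_0$, and
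$N(f)\le2r+2a\mu=N$. Since $r\notin\Z$, there is $n\ge1$ with $\psi(nr)\ge1/3$.
As $f^n(0)=(nr,\,nr+a\psi(nr))$, we obtain
\[
\Dev(f)\ge\frac a3\ge\frac N{12}\max\Big\{\frac1r,2\Big\}
\ge\frac N{18}\Big(1+\frac1r\Big).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Computation and continuity}

\begin{proof}[Proof of Corollary \ref{c.comp}]
By \eqref{e.conv}, $n\rho(f)\subset\conv D_n(f)$. By Theorem \ref{t.main} and
the convexity of $\rho(f)$, the set $\conv D_n(f)$ lies within distance $L$ of
$n\rho(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.cont}]
The rotation set is continuous at every map for which it has non-empty interior
\cite{MZ2}. So if $\varepsilon$ is small, Corollary \ref{c.comp} holds for $g$
with $2L$ in place of $L$. Let $n=\lfloor\log(1/\varepsilon)/\log\Lambda\rfloor$.
Then
\[\sup|f^n-g^n|\le\varepsilon(1+\Lambda+\dots+\Lambda^{n-1})\le1.\]
Together with \eqref{e.conv}, this gives $d_H(\rho(f),\rho(g))\le(2L+1)/n$. The
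stated bound follows when $n$ is large.

For the optimality, start with the vector field $(0,\psi(y))$ and the three
paths
\[
t\mapsto(t,\tfrac12),\qquad t\mapsto(-t,\tfrac{51}{100}),\qquad
t\mapsto(\tfrac12,\tfrac12-t).
\]
Their graphs in $\T^2\times\R/\Z$ are disjoint. In a thin neighborhood of each
graph, interpolate convexly between the vector field and the velocity of the
path, so that the path becomes an orbit. We obtain a Lipschitz vector field $X$,
with time-one map $f$. The set $\rho(f)$ contains $(\pm1,0)$ and $(0,-1)$. The
vertical component of $X$ is at most $\psi(y)$, so no orbit crosses a line
$y\in\Z$ upwards. Hence $\rho(f)\subset\{y\le0\}$.

Let $f_\eta$ be the time-one map of $X+(0,\eta)$, so that
$\sup|f_\eta-f|=O(\eta)$. The solutions of $\dot y=\psi(y)+\eta$ rise by $1$ in
time $T=2\log(1+\frac1{2\eta})$. Let $\eta\to0$ through values for which $T$ is
an integer, and take the solution with $y(\frac12)=\frac12$. It is within
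$\frac1{20}$ of $\frac12+\Z$ only at times within $\frac19$ of $\frac12+\Z$.
Therefore the path $(0,y(t))$ avoids the three thin neighborhoods and is an
orbit of $X+(0,\eta)$. It follows that $(0,1/T)\in\rho(f_\eta)$ and
$d_H(\rho(f),\rho(f_\eta))\ge1/T$.
\end{proof}

\subsection{Conservative maps}

\begin{proof}[Proof of Corollary \ref{c.area}]
Let $w$ be the mean rotation vector and write $\Delta_k=f^k-\mathrm{id}$, viewed
as a function on $\T^2$. Let $\varphi$ be a linear form of norm one, and let
$s=\max_{\rho(f)}\varphi$. It suffices to prove that
$s-\varphi(w)\ge r\Lambda^{-2n}$.

By Theorem \ref{t.main}, the Borel function
$u=\sup_{k\ge0}(\varphi\circ\Delta_k-ks)$ takes values in $[0,L]$. It follows
from its definition that
\[\xi=u-u\circ f^n-\varphi\circ\Delta_n+ns\]
is non-negative. Since $f$ preserves area, $\int\xi=n(s-\varphi(w))$.

We have $\min_{\rho(f)}\varphi\le s-2r$. By \eqref{e.conv} there is $z$ with
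$\varphi(\Delta_n(z))\le n(s-2r)$. On the ball of radius $\frac12\Lambda^{-n}$
around $z$, the function $\Delta_n$ differs from $\Delta_n(z)$ by at most $1$.
So on this ball $\xi\ge2nr-1-L\ge nr$. The ball has area $\Lambda^{-2n}$, and
the required inequality follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} S. Addas-Zanata, \emph{Uniform bounds for diffeomorphisms of the
torus and a conjecture of Boyland}, J. Lond. Math. Soc. 91 (2015).

\bibitem{AJ} S. Addas-Zanata and B. de Paula Jacoia, \emph{A condition that
implies full homotopical complexity of orbits for surface homeomorphisms},
Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{ATG} S. Addas-Zanata, F. A. Tal and B. A. Garcia, \emph{Dynamics of
homeomorphisms of the torus homotopic to Dehn twists}, Ergodic Theory Dynam.
Systems 34 (2014).

\bibitem{BHMMW} J. Bowden, S. Hensel, K. Mann, E. Militon and R. Webb,
\emph{Rotation sets and actions on curves}, Adv. Math. 408 (2022).

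\bibitem{BHW} J. Bowden, S. Hensel and R. Webb, \emph{Quasi-morphisms on surface
diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022).

\bibitem{Bow} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs},
Pacific J. Math. 269 (2014).

\bibitem{CGPT} M. J. Capi\'nski, M. Gr\"oger, A. Passeggi and F. A. Tal,
\emph{Conditions implying annular chaos: quantitative results and
computer-assisted proofs}, arXiv:2506.06608.

\bibitem{Dav} P. D\'avalos, \emph{On annular maps of the torus and sublinear
diffusion}, J. Inst. Math. Jussieu 17 (2018).

\bibitem{Fr} J. Franks, \emph{Realizing rotation vectors for torus
homeomorphisms}, Trans. Amer. Math. Soc. 311 (1989).

\bibitem{GT} V. Gadre and C.-Y. Tsai, \emph{Minimal pseudo-Anosov translation
lengths on the complex of curves}, Geom. Topol. 15 (2011).

\bibitem{GuT} P.-A. Guih\'eneuf and F. A. Tal, \emph{Bounded deviations in
higher genus I: closed geodesics}, arXiv:2511.14222.

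\bibitem{HLR} S. Hensel and F. Le Roux, \emph{Rotation sets and axes in the fine
curve graph for torus homeomorphisms}, preprint.

\bibitem{HPW} S. Hensel, P. Przytycki and R. Webb, \emph{1-slim triangles and
uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17
(2015).

\bibitem{LCT} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse
trajectories of surface homeomorphisms}, Invent. Math. 212 (2018).

\bibitem{Lel} G. Lellouch, \emph{Sur les ensembles de rotation des
hom\'eomorphismes de surface en genre $\ge2$}, M\'em. Soc. Math. Fr. 178 (2023).

\bibitem{LM} J. Llibre and R. S. MacKay, \emph{Rotation vectors and entropy for
homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam.
Systems 11 (1991).

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I:
hyperbolicity}, Invent. Math. 138 (1999).

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex},
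J. Amer. Math. Soc. 26 (2013).

\bibitem{MZ1} M. Misiurewicz and K. Ziemian, \emph{Rotation sets for maps of
tori}, J. London Math. Soc. 40 (1989).

\bibitem{MZ2} M. Misiurewicz and K. Ziemian, \emph{Rotation sets and ergodic
measures for torus homeomorphisms}, Fund. Math. 137 (1991).

\bibitem{PPJ} K. Polotzek, K. Padberg-Gehle and T. J\"ager, \emph{Set-oriented
numerical computation of rotation sets}, J. Comput. Dyn. 4 (2017).

\bibitem{PS} P. Przytycki and A. Sisto, \emph{A note on acylindrical
hyperbolicity of mapping class groups}, Adv. Stud. Pure Math. 73 (2017).

\bibitem{Ras} A. J. Rasmussen, \emph{Uniform hyperbolicity of the graphs of
nonseparating curves via bicorn curves}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{ST} G. S. Salom\~ao and F. A. Tal, \emph{Inexistence of sublinear
diffusion for a class of torus homeomorphisms}, arXiv:2003.12892.

\end{thebibliography}

\end{document}
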